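\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}

\begin{document}

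\title{Integral geometry of area measures under transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local additive kinematic formulas of a group $G$ acting transitively on a sphere are encoded in a commutative algebra, which was known for the orthogonal and unitary groups. We determine this algebra for $SU(n)$, $Sp(n)$, $Sp(n)U(1)$, $Sp(n)Sp(1)$, $G_2$ and $\Spin(7)$. For the one remaining group, $\Spin(9)$, we find a canonical basis and the kinematic formula for the surface area measure. For the orthogonal, unitary and symplectic groups we also obtain the algebra, and a closed kinematic formula, for area measures with values in tensors of any rank and symmetry type.
\end{abstract}

\maketitle

\section{Introduction}

Let a convex body $L\subset\RR^N$ be rotated at random and added to a second convex body $K$. How is the boundary of the sum distributed, on average, over the normal directions? Schneider \cite{Sch} answered this with the formula
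$$\int_{SO(N)}S_{N-1}(K+gL,U\cap gU')\,dg=\frac1\sigma\sum_{i+j=N-1}\binom{N-1}{i}S_i(K,U)S_j(L,U').$$
Here the $S_i$ are the classical area measures, $U,U'$ are Borel subsets of the unit sphere, and $\sigma$ is the area of the sphere.

Wannerer \cite{W} proved that formulas of this kind exist for every connected, closed group $G\subset SO(N)$ that is transitive on the sphere. These groups are
$$SO(n),\quad U(n),\quad SU(n),\quad Sp(n),\quad Sp(n)U(1),\quad Sp(n)Sp(1),\quad G_2,\quad\Spin(7),\quad\Spin(9).$$
The formulas define a co-product $A$ on the space $\Area^G$ of invariant area measures, and hence a product on its dual. His main theorem, which localizes the hermitian integral geometry of Bernig and Fu \cite{BF}, states that
\begin{equation}\label{eq:W}
\Area^{U(n)*}\cong\RR[s,t,v]/(f_{n+1},\,f_{n+2},\,p_n-q_{n-1}v,\,p_nv,\,v^2),
\end{equation}
where $f_k,p_k,q_k$ are the Taylor coefficients of $\log F$, $F^{-1}$, $-F^{-2}$ for $F=1+t\epsilon+s\epsilon^2$.

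The unitary formulas were later made more explicit by Solanes \cite{So} and Bernig \cite{Bdual}. Bernig also introduced a convolution of dual area measures which induces the product for every $G$. Solanes records that the formulas for the other groups are unknown, and we are not aware of a later publication that computes them. The known results for these groups concern different operators: the global formulas for $SU(n)$, $G_2$, $\Spin(7)$, $Sp(2)Sp(1)$ and $\Spin(9)$ \cite{Bsu,Bg2,BS,KW}, and the local intersectional formulas for $G_2$ and $\Spin(7)$ \cite{SW}.

We extend \eqref{eq:W} in two directions: to the other groups, and to tensor-valued area measures. For a euclidean space $W$ put
$$\cR(W)=\Sym(\Sym^2W)/\big((w^2)^2: w\in W\big).$$
The symmetric group $\fS_d$ acts on $\fh_d=\{z\in\RR^d:\sum z_j=0\}$, and hence on $\cR(\fh_d)$. We have $\cR(\fh_1)=\RR$ and $\cR(\fh_2)=\RR[v]/(v^2)$, and $\cR(\fh_4)$ has Betti numbers $1,6,6,1$. Define $h_k(y,s)$ by $(1-y\epsilon+s\epsilon^2)^{-1}=\sum h_k\epsilon^k$.

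\begin{theoremA}
\leavevmode
\begin{enumerate}
\item[(i)] Let $d=1,2,4$ and $G=SO(n),U(n),Sp(n)Sp(1)$, respectively. Then
$$\Area^{G*}\cong\left(\frac{\RR[z_1,\dots,z_d]}{(\partial_1\gamma_{n+1},\dots,\partial_d\gamma_{n+1})}\otimes\cR(\fh_d)\right)^{\fS_d},\qquad\text{where}\quad\prod_{j=1}^d(1-z_j\epsilon)^{-2/d}=\sum_k\gamma_k\epsilon^k.$$
\item[(ii)] For every closed subgroup $C\subset Sp(1)$, in particular for $C=\{1\}$ and $C=U(1)$,
$$\Area^{Sp(n)C\,*}\cong\left(\frac{\RR[Z]}{\big((x^TZx)^n:x\in\RR^4\big)}\otimes\cE\right)^{C\times SU(2)}.$$
Here $Z$ is a symmetric $4\times4$ matrix on which $Sp(1)\times SU(2)$ acts through $SO(4)$, and $\cE$ is the real form of $\Lambda^{\mathrm{even}}(\im\HH\otimes\CC^2)$ defined by the quaternionic structure of $\CC^2$.
\item[(iii)] For $n\ge3$, $\Area^{SU(n)*}$ is the quotient of $\RR[y,s,v,w_1,\dots,w_4]$ by the ideal generated by
$$h_n,\quad h_{n+1},\quad v^2,\quad sw_i,\quad y^2w_i,\quad w_iw_j\ \ (i\ne j)$$
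and, for each $i$, the two elements
$$\begin{cases}vw_i,\quad w_i^2+vy^{2n-3}&\text{if $n$ is even and $i\le2$},\\ yw_i,\quad w_i^2+(-1)^ny^{2n-2}&\text{otherwise.}\end{cases}$$
\item[(iv)] There are isomorphisms
\begin{align*}
\Area^{G_2*}&\cong\RR[y,s,w_1,w_2]/(h_4,\,h_5,\,yw_i,\,sw_i,\,w_1w_2,\,w_i^2+y^6),\\
\Area^{\Spin(7)*}&\cong\RR[t,w]/(t^2w,\,w^2+t^6).
\end{align*}
\item[(v)] $\Area^{\Spin(9)*}$ has dimension $316$. Over the subalgebra generated in degree one it is a direct sum of $18$ cyclic modules, with generators that are canonical up to sign. The kinematic operator is given by \eqref{eq:spin9}.
\end{enumerate}
\end{theoremA}

For $d=2$, part (i) gives $\RR[y,s,v]/(h_n,h_{n+1},v^2)$, which is \eqref{eq:W} with $t=y+v$. For $\Spin(9)$ we fall short of a presentation. Formula \eqref{eq:spin9} expresses $A(S_{15})$ in the canonical basis, but to expand the other formulas in this basis one needs the products of the $18$ generators, which we do not evaluate.

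We turn to tensors. Additive kinematic operators for tensor valuations were introduced in \cite{W} and computed for $SO(n)$ by Bernig and Hug \cite{BH}. For $U(n)$, the dimensions of the spaces involved were found by B\"or\"oczky, Domokos and Solanes \cite{BDS}. Let $V=\RR^N$, $N\geq 2$, and let $\Area^{G,p}$ be the space of smooth area measures $\Phi(K,U;\xi)$ which depend polynomially on $\xi\in V^p$ and satisfy $\Phi(gK,gU;g\xi)=\Phi(K,U;\xi)$ for $g\in G$. The case $p=0$ is $\Area^G$, the case $p=1$ contains symmetric tensors of all ranks, and all symmetry types occur when $p\ge N$. We put
\begin{equation}\label{eq:A}
A(\Phi)(K,U,\xi;L,U',\eta)=\int_G\Phi(K+gL,U\cap gU';\xi+g\eta)\,dg.
\end{equation}

Let $\FF=\RR,\CC,\HH$, let $d=\dim_\RR\FF$, and let $G=O(n),U(n),Sp(n)C$, respectively. In the first two cases put $C=\{1\}$. In Section~\ref{sec:tensor} we define a free supercommutative algebra $\cP$ which does not depend on $n$. Its generators are the components of a hermitian matrix $Z$ over $\FF$ with $p$ even and two odd rows, together with $dp$ even and $2(d-1)$ odd further variables. It carries an action of $\Gamma=SL(2,\RR)\times C$, a decomposition $\cP=\bigoplus\cP_\lambda$ indexed by partitions, and the co-product $\Delta$ which replaces each variable by the sum of two copies of it. Every $P\in\cP$ defines an area measure $[P]$ with an explicit density, and $[P]$ depends only on the $\Gamma$-invariant part of $P$. Put
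$$c_\lambda=\prod_{i\ge1}\ \prod_{j=0}^{\lambda_i-1}\left(\frac{d(n-i)}2+j\right).$$

\begin{theoremB}
Let $G=O(n)$, $U(n)$ or $Sp(n)C$, let $p\ge0$, and let $\lambda,\mu,\nu$ range over the partitions with fewer than $n$ parts.
\begin{enumerate}
\item[(i)] The map $P\mapsto[P]$ is an isomorphism from $\bigoplus_\lambda\cP_\lambda^\Gamma$ onto $\Area^{G,p}$.
\item[(ii)] The graded dual of $\Area^{G,p}$ is isomorphic to the algebra $(\cP/I_n)^\Gamma$, where $I_n$ is the ideal generated by $\cP_{(1^n)}$, the analogue of the ideal of $n\times n$ minors of $Z$.
\item[(iii)] If $P\in\cP_\lambda$ and $(\Delta P)_{\mu\nu}$ is the component of $\Delta P$ in $\cP_\mu\otimes\cP_\nu$, then
$$A[P]=\sum_{\mu,\nu}\frac{c_\lambda}{c_\mu c_\nu}\,\big[(\Delta P)_{\mu\nu}\big],$$
where the bracket is applied to both tensor factors.
\end{enumerate}
\end{theoremB}

Taking $U=U'=S^{N-1}$, one obtains the additive kinematic formulas for unitary and quaternionic tensor valuations of all ranks.

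In Section~\ref{sec:algebra} we reduce both theorems to invariant theory of the isotropy group. For $p=0$ this reduction is a pointwise form of Bernig's theorem \cite{Bdual}, and for $S_{N-1}$ it corresponds to Teufel's formula for contact measures, see \cite{So}. Theorem~B is proved in Section~\ref{sec:tensor} by treating the tensor variables and two anticommuting vectors as the columns of one matrix. For commuting columns, the averaging formula we use is a form of the product formula for Bessel functions of matrix argument \cite{FK,R}. Theorem~A is proved in Section~\ref{sec:groups}, and Section~\ref{sec:explicit} contains examples.

\section{The algebra \texorpdfstring{$\Area^{G*}$}{Area*}}\label{sec:algebra}

In this section $G\subset O(V)$ is any closed subgroup acting transitively on the sphere. We fix a unit vector $o$, denote its isotropy group by $H$, and put $W=o^\perp$. Haar measures have mass one.

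\subsection{Even and odd variables}\label{sec:super}

For a euclidean superspace $Y=Y_0\oplus Y_1$ let $S(Y)=\Sym Y_0\otimes\Lambda Y_1$. We use the inner product for which the monomials $y^\alpha/\sqrt{\alpha!}$ in an orthonormal basis are orthonormal. An element $P\in\Sym Y_0$ is a polynomial on $Y_0$, with $P(\xi)=\langle P,\exp\xi\rangle$. The adjoint of multiplication is the homomorphism $\Delta\colon S(Y)\to S(Y)\otimes S(Y)$ given by $\Delta y=y\otimes1+1\otimes y$ for $y\in Y$.

Classical invariant theory extends to odd variables \cite{H1}, in the following precise sense. A homogeneous polynomial functor of a vector space $E$ has the form $(M\otimes E^{\otimes k})^{\fS_k}$, and natural transformations correspond to $\fS_k$-maps between the modules $M$ \cite[Ch.~I, App.~A]{M}. With the Koszul sign rule the same expression defines the functor on superspaces. This extension respects tensor products, kernels and images. It also respects adjoints, because $\fS_k$ still acts orthogonally on $E^{\otimes k}$.

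Let $\psi^1_k,\psi^2_k$ be the generators of $\Lambda(W\otimes\RR^2)$ attached to an orthonormal basis of $W$. For a symmetric matrix $X$ put $\hat X=\sum X_{kl}\psi_k^1\psi_l^2$. The two fundamental theorems for $SL(2)$, applied to odd vectors, show that $X\mapsto\hat X$ identifies
$$\cR(W)=\Lambda(W\otimes\RR^2)^{SL(2)}.$$
We give $\hat X$ degree one. Counting weights of $SL(2)$, we obtain the identity of characters
\begin{equation}\label{eq:char}
\cR_k(W)=\Lambda^kW\otimes\Lambda^kW-\Lambda^{k+1}W\otimes\Lambda^{k-1}W.
\end{equation}

\subsection{Reduction to the isotropy group}

A smooth area measure is obtained by integrating a translation-invariant $(N-1)$-form on $V\times S^{N-1}$ over the part of the normal cycle of $K$ that lies over $U$. Normal cycles depend weakly continuously on $K$ and have locally bounded mass \cite[\S2.3]{W}. It therefore suffices to consider continuous test functions, and bodies with smooth boundary of positive curvature. For such a body let $X_K(g)$ be the restriction to $W$ of the Hessian at $o$ of the support function $h_{g^{-1}K}$. Put
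$$\cS=\Lambda(W\otimes\RR^2)\otimes\Sym(V^p),\qquad\cA=\cS^{H\times SL(2)}=\big(\cR(W)\otimes\Sym(V^p)\big)^H.$$

\begin{proposition}\label{prop:red}
For $\omega\in\cS$ the formula
\begin{equation}\label{eq:density}
\int f\,d[\omega](K,\cdot\,;\xi)=\int_Gf(go)\,\big\langle\omega,\exp\big(\hat X_K(g)+g^{-1}\xi\big)\big\rangle\,dg
\end{equation}
defines an element $[\omega]\in\Area^{G,p}$, which depends only on the orthogonal projection of $\omega$ to $\cA$. The resulting map $\cA\to\Area^{G,p}$ is bijective, and
$$A[\omega]=[\Delta\omega].$$
In particular, the graded dual of $\Area^{G,p}$ is isomorphic to the algebra $\cA$.
\end{proposition}

\begin{proof}
The normal cycle is parametrized by $u\mapsto(\nabla h_K(u),u)$. The pull-back of a translation-invariant form is the volume form of the sphere times a linear combination of the minors, of all sizes, of the Hessian of $h_K$ on $u^\perp$. Every such combination with smoothly varying coefficients arises in this way, and every positive definite matrix occurs as a Hessian. Hence elements of $\Area^{G,p}$ correspond bijectively, through their densities at $o$, to the $H$-invariant functions of $(X,\xi)$ which are polynomial in $\xi$ and are linear combinations of minors in $X$.

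The coefficients of $\exp\hat X$ are the minors of $X$ up to sign, and by polarization the elements $\exp\hat X$ span $\cR(W)$. So each of these functions equals $\langle\omega,\exp(\hat X+\xi)\rangle$ for a unique $\omega\in\cA$. For general $\omega\in\cS$, the integrand in \eqref{eq:density} depends only on the projection of $\omega$ to $\cR(W)\otimes\Sym(V^p)$. Replacing $g$ by $gh$ and averaging over $h\in H$ projects further to $\cA$.

Support functions are additive, so $X_{K+gL}(g_1)=X_K(g_1)+X_L(g_2)$ with $g_2=g^{-1}g_1$. Tested against $f$ and $f'$, the integral \eqref{eq:A} for $\Phi=[\omega]$ is therefore
$$\int_G\int_Gf(g_1o)f'(g_2o)\,\big\langle\omega,\exp\big(\hat X_K(g_1)+g_1^{-1}\xi\big)\exp\big(\hat X_L(g_2)+g_2^{-1}\eta\big)\big\rangle\,dg_1\,dg_2.$$
This is $[\Delta\omega]$. Finally, let $a\in\cA$ act on area measures by $[\omega]\mapsto\langle\omega,a\rangle$. Then $a\otimes b$ takes the value $\langle\Delta\omega,a\otimes b\rangle=\langle\omega,ab\rangle$ on $A[\omega]$.
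\end{proof}

\subsection{Poincar\'e duality}

Let $p=0$, so that $\cA=\cR(W)^H=\bigoplus_{k=0}^{N-1}\cA_k$. Put $t=\sum_k\psi_k^1\psi_k^2$, and let $\int a$ denote the coefficient of $t^{N-1}/(N-1)!$ in $a$. The following is linear Hodge theory; compare its use for valuations in \cite{BKW}.

\begin{proposition}\label{prop:HR}
The pairing $(a,b)\mapsto\int ab$ on $\cA$ is perfect. For $2k\le N-1$, multiplication by $t^{N-1-2k}$ maps $\cA_k$ isomorphically onto $\cA_{N-1-k}$. If $a,b\in\cA_k$ are annihilated by $t^{N-2k}$, then
\begin{equation}\label{eq:HR}
\int ab\,t^{N-1-2k}=(-1)^k(N-1-2k)!\,\langle a,b\rangle.
\end{equation}
\end{proposition}

\begin{proof}
Setting $\psi^1_k=dz_k/\sqrt2$ and $\psi^2_k=\sqrt{-1}\,d\bar z_k/\sqrt2$ identifies $\Lambda(W\otimes\CC^2)$ isometrically with the constant forms on $\CC^{N-1}$. Then $t$ is the K\"ahler form, and $\cR_k(W)$ consists of real $(k,k)$-forms. Equation \eqref{eq:HR} is Weil's formula for primitive forms \cite[\S1.2]{Hu}. The Lefschetz isomorphisms and the wedge pairing are equivariant under the reductive group $H\times SL(2)$, so the other two statements follow on taking invariants.
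\end{proof}

This provides the identification of $\Area^G$ with its dual whose absence is noted in \cite{W}. For $a\in\cA$ let $\Phi_a$ be the area measure on which $b\in\cA$ takes the value $\int ab$. Its density is $\int a\exp\hat X$, so $\Phi_1=S_{N-1}/\sigma$. If $e_i$ and $e^i$ are dual bases for the pairing, then
\begin{equation}\label{eq:ftaig}
A(\Phi_a)=\sum_i\Phi_{ae_i}\otimes\Phi_{e^i},
\end{equation}
since $b\otimes c$ takes the value $\int abc$ on both sides.

\section{Tensor-valued area measures}\label{sec:tensor}

\subsection{Gram matrices}

Let $G$ be as in Theorem~B and put $m=n-1$. Then $V=\FF\oplus\FF^m$ and $W=\im\FF\oplus\FF^m$. The group $H$ is generated by $H_0=O(m),U(m)$ or $Sp(m)$ and by the maps $(w,w')\mapsto(qwq^{-1},w'q^{-1})$, $q\in C$. Let $E=\RR^{p|2}$ be the superspace with $p$ even and two odd dimensions. Then
$$\cS=\cS_0\otimes S(\FF^m\otimes E),\qquad\cS_0=\Lambda(\im\FF\otimes\RR^2)\otimes\Sym(\FF^p),$$
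and $H_0$ acts trivially on $\cS_0$.

For any euclidean superspace $E$, the generators of $S(\FF^m\otimes E)$ are the real components of a matrix $\Psi$ over $\FF$, with $m$ rows and with columns indexed by an orthonormal basis of $E$. Put
$$\cQ(E)=S\big(\Sym^2E\oplus(\im\FF\otimes\Lambda^2E)\big),$$
where the generators carry the inner product inherited from $\FF\otimes E\otimes E$. These generators are the real components of a matrix $Z$ which is hermitian in the graded sense. Define a homomorphism, natural in $E$, by
$$\pi\colon\cQ(E)\to S(\FF^m\otimes E),\qquad Z\mapsto\tfrac12\Psi^*\Psi.$$

If $E=\RR^r$ is even, then $\cQ(E)$ is the algebra of polynomials on hermitian $r\times r$ matrices. Under $GL(r,\FF)$ it is the orthogonal sum of inequivalent, absolutely irreducible modules $\cQ_\lambda$, where $\lambda$ has at most $r$ parts \cite[Ch.~XI]{FK}. The module $\cQ_\lambda$ is generated by $D_\lambda=\prod_i(D_i/D_{i-1})^{\lambda_i}$, where the $D_i$ are the leading principal minors (Moore determinants if $\FF=\HH$). For $\FF=\RR,\CC,\HH$ its complexification is given by the Schur functor
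\begin{equation}\label{eq:schur}
\mathbb S_{2\lambda}E,\qquad\mathbb S_\lambda E\otimes\mathbb S_\lambda E,\qquad\mathbb S_{\lambda\cup\lambda}(E\otimes\CC^2),
\end{equation}
respectively, where $\lambda\cup\lambda$ repeats each part of $\lambda$ twice. Thus $\cQ_\lambda$ is a subfunctor of $\cQ$ and is defined for all superspaces.

\begin{lemma}\label{lem:gram}
For every euclidean superspace $E$, the image of $\pi$ is $S(\FF^m\otimes E)^{H_0}$ and the kernel of $\pi$ is the ideal generated by $\cQ_{(1^n)}$. Moreover, $\pi^*\pi$ acts on $\cQ_\lambda$ as the scalar $c_\lambda$.
\end{lemma}

\begin{proof}
By Section~\ref{sec:super} we may assume that $E=\RR^r$ is even. The first sentence then consists of the first and second fundamental theorems for the orthogonal, general linear and symplectic groups \cite[\S\S5.2, 12.2]{GW}.

The group $GL(r,\FF)$ is closed under adjoints and commutes with $\pi$. Hence it commutes with $\pi^*\pi$, which therefore acts on $\cQ_\lambda$ as a scalar $c$. Pairing with $\exp\tr Z$ is evaluation at the identity matrix, and pairing with $\pi(\exp\tr Z)=\exp(|\Psi|^2/2)$ is the expectation for a standard Gaussian matrix $\Psi$. Thus
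$$c=\langle\pi^*\pi D_\lambda,\exp\tr Z\rangle=\mathbb E\,D_\lambda(\tfrac12\Psi^*\Psi).$$
If $\lambda$ has more than $m$ parts, this vanishes, and so does $c_\lambda$. For $i\le m$, the quotient $D_i/D_{i-1}$ at $\frac12\Psi^*\Psi$ is half the squared distance of the $i$th column from the $\FF$-span of the preceding ones. These quotients are independent and gamma distributed with parameters $d(n-i)/2$. The product of their moments of orders $\lambda_i$ is $c_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $E=\RR^{p|2}$, $\cP=\cS_0\otimes\cQ(E)$ and $\cP_\lambda=\cS_0\otimes\cQ_\lambda(E)$. The group $SL(2,\RR)$ acts through $\RR^2$, and $C$ acts by conjugating all quaternions. Extend $\pi$ by the identity of $\cS_0$ to a $\Gamma$-equivariant homomorphism $\cP\to\cS$, and put $[P]=[\pi P]$.

By Lemma~\ref{lem:gram}, $\pi$ has kernel $I_n$, and it maps the sum of the $\cP_\lambda$ with at most $m$ parts isomorphically onto $\cS^{H_0}$. Since $\cA=(\cS^{H_0})^\Gamma$, parts (i) and (ii) follow from Proposition~\ref{prop:red}. The same proposition shows that $[P]$ depends only on the $\Gamma$-invariant part of $P$.

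Let $R$ act on $\cP_\mu$ by $1/c_\mu$ if $\mu$ has at most $m$ parts, and by zero otherwise. By the lemma, $\Pi=\pi R\pi^*$ is the orthogonal projection onto $\cS^{H_0}$. Since $\pi$ is multiplicative, taking adjoints gives $(\pi^*\otimes\pi^*)\Delta=\Delta\pi^*$. For $P\in\cP_\lambda$ we obtain
$$(\Pi\otimes\Pi)\Delta\pi P=(\pi R\otimes\pi R)\Delta\pi^*\pi P=c_\lambda(\pi R\otimes\pi R)\Delta P.$$
By Proposition~\ref{prop:red}, the bracket of the left-hand side is $A[P]$. This proves (iii).
\end{proof}

\subsection{Tensor valuations}

Every continuous, translation-invariant, $G$-covariant valuation of degree less than $N$ with values in $\Sym^rV$ has the form $\Phi(\,\cdot\,,S^{N-1})$ for some $\Phi\in\Area^{G,1}$, see \cite[Lemma~4.1]{W}. For $U=U'=S^{N-1}$, the part of \eqref{eq:A} of bidegree $(r_1,r_2)$ in $(\xi,\eta)$ is $\binom r{r_1}$ times the image of this valuation under the kinematic operator $a^{r_1,r_2}$ of \cite{W}.

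A valuation of degree $N$ is an invariant tensor times the volume. It is handled by the local formula for that tensor times $S_{N-1}$, because
$$N\vol(K+gL)=\int(h_K+h_{gL})\,dS_{N-1}(K+gL,\cdot\,).$$
So Theorem~B evaluates all the operators $a^{r_1,r_2}$ for its groups.

\section{Proof of Theorem A}\label{sec:groups}

Throughout this section $p=0$, and we have to compute $\cA=\cR(W)^H$.

\subsection{The orthogonal and unitary groups}\label{sec:unitary}

On an odd space, the Schur functor $\mathbb S_\lambda$ becomes that of the transposed partition $\lambda'$. For $\FF=\RR$, Lemma~\ref{lem:gram} thus gives $\cA=\RR[t]/(t^n)$. The same holds for $SO(n)$, since $O(W)$ and $SO(W)$ have the same orbits on symmetric matrices. This is (i) for $d=1$.

For $\FF=\CC$, the group $SL(2)$ acts by conjugation on
$$M=\begin{pmatrix}Z_{12}&-Z_{11}\\Z_{22}&-Z_{21}\end{pmatrix}.$$
The elements $y=\tr M$ and $s=\det M$ are real, because $\bar Z=-Z^T$. By \eqref{eq:schur}, the invariants in $\cQ_{\mu'}$ are spanned by the Schur polynomial $s_\mu(M)$ in the eigenvalues $z_1,z_2$ of $M$. The kernel of $\pi$ on invariants is spanned by the $s_\mu$ with $\mu_1\ge n$, and so equals $(h_n,h_{n+1})$. The even part of $\cS_0$ is $\RR[v]/(v^2)$, where $v$ is the product of its two generators. The odd part contributes nothing, since $-1\in SL(2)$. Hence
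\begin{equation}\label{eq:un}
\Area^{U(n)*}\cong\RR[y,s,v]/(h_n,h_{n+1},v^2),\qquad t=y+v.
\end{equation}
The splitting off of $\RR[v]/(v^2)$ is implicit in \cite[Theorem~3]{Bdual}. For $d=2$ we have $\gamma_k=h_k$. The symmetric elements of $(\partial_1h_{n+1},\partial_2h_{n+1})$ are generated by $\sum\partial_ih_{n+1}=(n+2)h_n$ and $\sum z_i\partial_ih_{n+1}=(n+1)h_{n+1}$. This proves (i) for $d=2$.

\subsection{The symplectic groups}

The invariant forms for these groups were counted by Bernig \cite{Bsp}; we need their multiplication.

The quaternionic structure $j$ of $\CC^2$ is complex conjugation followed by an element of $SL(2,\RR)$. It induces an antilinear automorphism $\tau$ of $\Lambda(W\otimes\CC^2)$ which commutes with $SU(2)$ and agrees with conjugation on the invariants. Thus $\cA$ consists of the $\tau$-fixed invariants of $H\times SU(2)$.

We have $\HH^m\otimes_\RR\CC^2=\CC^{2m}\otimes\CC^2\otimes\CC^2$, with $\tau=j\otimes j\otimes j$. The fixed space of $j\otimes j$ in the last two factors is $\RR^4$, on which $\Spin(4)=Sp(1)\times SU(2)$ acts through $SO(4)$. Let $\Omega\in\Lambda^2\CC^{2m}$ be the standard invariant bivector. By Lemma~\ref{lem:gram} and \eqref{eq:schur}, the algebra $\Lambda(\CC^{2m}\otimes\CC^4)^{Sp(m)}$ is generated by $\Omega\otimes\Sym^2\CC^4$, subject to the relations $(\Omega\otimes x^2)^n=0$. Its $\tau$-fixed part is therefore $\RR[Z]/I$, where $Z$ now denotes a symmetric $4\times4$ matrix and $I=((x^TZx)^n:x\in\RR^4)$. The odd part of $\cS_0$ again contributes nothing. This proves (ii).

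For $C=Sp(1)$ we restrict to diagonal matrices $Z=\operatorname{diag}(z_1,\dots,z_4)$. The next lemma is a restriction theorem in the spirit of Chevalley and Broer \cite{Br}.

\begin{lemma}\label{lem:res}
Restriction induces an isomorphism of bigraded algebras
$$(\RR[Z]\otimes\cE)^{\Spin(4)}\cong(\RR[z]\otimes\cR(\fh_4))^{\fS_4}.$$
\end{lemma}

\begin{proof}
Identify $SU(2)$ with $Sp(1)$ and $\RR^4$ with $\HH$, so that $(q,q')x=qx\bar q'$. The traceless symmetric matrices form $\im\HH\otimes\im\HH$, acting by $(u\otimes u')x=ux\bar u'$. The subspace $\fh_4$ of diagonal ones has the basis $i_k\otimes i_k$, where $i_1,i_2,i_3$ are the quaternion units. Let $Q_8=\{\pm1,\pm i_k\}$. The subgroup fixing $\fh_4$ pointwise is $T=\{(q,\pm q):q\in Q_8\}$. The subgroup $T'$ preserving $\fh_4$ is generated by the $(q,q)$ with $q$ normalizing $Q_8$ and the $(1,q)$ with $q\in Q_8$, and $T'/T=\fS_4$. Since symmetric matrices are diagonalizable, restriction is an injective homomorphism into $(\RR[z]\otimes\cE^T)^{\fS_4}$.

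To identify $\cE^T$, consider the isomorphism
$$\theta\colon\fh_4\otimes\CC^2\to\im\HH\otimes\CC^2,\qquad(i_k\otimes i_k)\otimes a\mapsto i_k\otimes i_ka,$$
which commutes with $\tau$. If $qi_k\bar q=\pm i_l$, then $(q,q)$ sends $i_k\otimes i_k$ to $i_l\otimes i_l$ and $i_k\otimes i_ka$ to $i_l\otimes i_lqa$. If $qi_k=\pm i_kq$, then $(1,q)$ sends these elements to $\pm i_k\otimes i_k$ and $\pm i_k\otimes i_kqa$. Hence $\theta$ is $T'$-equivariant. On $\fh_4\otimes\CC^2$ the group $T$ acts through $Q_8\subset SU(2)$. As $\dim\fh_4=3$, only the trivial and the adjoint representation of $SU(2)$ occur in $\Lambda^{\mathrm{even}}(\fh_4\otimes\CC^2)$, and the latter has no $Q_8$-invariants. So $\cE^T\cong\cR(\fh_4)$ as algebras with an action of $\fS_4$.

It remains to prove surjectivity. The module $\cE$ is a sum of copies of $Y=\RR$, $\im\HH\otimes\im\HH$ and $\Sym^2\im\HH$. We must extend each $\fS_4$-equivariant polynomial map $\RR^4\to Y^T$ to a $\Spin(4)$-equivariant one.

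For $Y=\RR$ the traces of the powers of $Z$ suffice. For $Y=\im\HH\otimes\im\HH$ we have $Y^T=\fh_4$. The equivariant maps are generated over the symmetric polynomials by the traceless parts of $\operatorname{diag}(z)^k$, which extend to the traceless parts of $Z^k$.

For $Y=\Sym^2\im\HH$, the space $Y^T$ consists of the diagonal $3\times3$ matrices. Regard the traceless part of $Z$ as a $3\times3$ matrix $B$. It restricts to $\operatorname{diag}(b_1,b_2,b_3)$, and $\fS_4$ acts on the $b_k$ by permutations and even sign changes. An equivariant map is determined by its first entry, which is invariant under even sign changes and under $b_2\leftrightarrow b_3$. This entry is therefore a polynomial in $b_1^2$ with $\fS_4$-invariant coefficients. The maps $(BB^T)^k$ provide the extensions.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem A(i)]
Let $d=4$ and $J=(\partial_1\gamma_{n+1},\dots,\partial_4\gamma_{n+1})$. Differentiating the generating series gives
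$$\partial_i\gamma_{k+1}=z_i\partial_i\gamma_k+\tfrac12\gamma_k.$$
At a complex zero $z$ of $J$, this recursion and Euler's identity show that $\gamma_k(z)=0$ for all $k>n$. Then $\prod(1-z_j\epsilon)^{-1/2}$ is a polynomial in $\epsilon$, which forces $z=0$. Hence $\RR[z]/J$ is a complete intersection. It satisfies Poincar\'e duality, with top degree $4m$ spanned by the Hessian determinant of $\gamma_{n+1}$, which is $\fS_4$-invariant. By Proposition~\ref{prop:HR} for $G=Sp(1)$, the algebra $\cR(\fh_4)$ also satisfies Poincar\'e duality, with an invariant top class. Therefore so does
$$\cA'=(\RR[z]/J\otimes\cR(\fh_4))^{\fS_4}.$$

Now $\cA$ and $\cA'$ are bigraded quotients of the algebra of Lemma~\ref{lem:res}, and both satisfy Poincar\'e duality with top bidegree $(4m,3)$. A bihomogeneous element lies in either kernel if and only if all its multiples of bidegree $(4m,3)$ do. In this bidegree the algebra is the space of symmetric polynomials of degree $4m$, and both kernels are hyperplanes. It therefore suffices to show that every element of $J^{\fS_4}$ is the restriction of an invariant element of $I$.

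The ideal $J^{\fS_4}$ is generated by the polynomials $\sum_iz_i^k\partial_i\gamma_{n+1}$, $k\geq0$. Such a polynomial is the restriction of the derivative of $\gamma_{n+1}(Z)$ in the direction $Z^k$. For a standard Gaussian vector $x\in\RR^4$ we have
$$\det(1-\epsilon Z)^{-1/2}=\mathbb E\exp(\epsilon\,x^TZx/2).$$
So $\gamma_{n+1}(Z)$ is a multiple of $\mathbb E\,(x^TZx)^{n+1}$, and all its first derivatives lie in $I$.
\end{proof}

\subsection{The groups \texorpdfstring{$SU(n)$, $G_2$ and $\Spin(7)$}{SU(n), G2 and Spin(7)}}

Invariant forms for these groups were described in \cite{Bsu,SW}. We use only a count of invariants and Proposition~\ref{prop:HR}.

\begin{proof}[Proof of Theorem A(iii)]
Here $H=SU(m)$ with $m=n-1\ge2$, and $W=\RR\oplus\CC^m$. Write $\cA\otimes\CC=\bigoplus_j\cA^{(j)}$, where $U(m)$ acts on $\cA^{(j)}$ by $\det^j$. The summand $\cA^{(0)}$ is given by \eqref{eq:un}, and $\cA^{(-j)}$ is conjugate to $\cA^{(j)}$. By the skew Cauchy formula,
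$$\Lambda(\CC^m\otimes_\RR\CC^2)=\bigoplus_{\lambda,\mu\subset(2^m)}\mathbb S_\lambda\CC^m\otimes(\mathbb S_\mu\CC^m)^*\otimes\mathbb S_{\lambda'}\CC^2\otimes\mathbb S_{\mu'}\CC^2,$$
and $\det^j$ occurs in the first two factors exactly when $\lambda=\mu+(j^m)$. Thus $|j|\le2$. For $j=2$ we get one trivial $SL(2)$-module, in exterior degree $2m$. For $j=1$ we get $\Sym^{m-k}\CC^2\otimes\Sym^k\CC^2$ in exterior degree $m+2k$, for $0\le k\le m$.

Tensor with $\cS_0=\RR\oplus\RR^2\oplus\RR v$ and take $SL(2)$-invariants. For $j=1$, only $k=m/2$ or $k=(m\pm1)/2$ contributes. We find that for $j=1,2$ the space $\cA^{(j)}$ is spanned by an element $\omega_j$ of degree $m$ and one element of degree $m+1$. By Proposition~\ref{prop:HR} the latter may be taken to be $t\omega_j$. If $j=1$ and $m$ is odd, then $\omega_j$ is linear in the generators of $\cS_0$, so $v\omega_j=0$. In all other cases the multiples of $\omega_j$ are the only elements of $\cA^{(j)}$ not involving these generators, so $y\omega_j=0$.

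Write $\omega_1=w_1+\sqrt{-1}\,w_2$ and $\omega_2=w_3+\sqrt{-1}\,w_4$. Every element of non-zero weight and degree at least $m+2$ vanishes. This applies to $s\omega_j$, $y^2\omega_j$, $t^2\omega_j$, $\omega_j\omega_k$ and $\omega_1\bar\omega_2$. Hence
$$sw_i=y^2w_i=t^2w_i=0,\qquad w_iw_k=0\ \ (i\ne k),\qquad w_1^2=w_2^2,\qquad w_3^2=w_4^2.$$
The space $\cA_{2m}$ has the basis $y^{2m},vy^{2m-1}$, and $\int vy^{2m}>0$. So $w_i^2$ is a multiple of $y^{2m}$ if $yw_i=0$, and a multiple of $vy^{2m-1}$ if $vw_i=0$. By \eqref{eq:HR} the factor has sign $(-1)^m$, and after rescaling it equals $(-1)^m$.

Thus the stated relations hold, and $y,s,v,w_i$ generate $\cA$. The algebra defined by these relations has dimension at most $\dim\Area^{U(n)}+8=\dim\cA$, so it is isomorphic to $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem A(iv)]
For $G_2$ we have $H=SU(3)$ and $W=\CC^3$. So $\cA$ is the part of the algebra for $SU(4)$ which does not involve the generators of $\cS_0$. By the preceding proof it is spanned by $\RR[y,s]/(h_4,h_5)$ and $w_3,w_4$, which gives the stated presentation.

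For $\Spin(7)$ we have $H=G_2$ and $W=\RR^7$. Denoting irreducible modules by their dimensions, $\Lambda^2W=7+14$ and $\Lambda^3W=\Lambda^4W=1+7+27$. By \eqref{eq:char} and duality, the Betti numbers of $\cA$ are $1,1,1,2,2,1,1,1$. By Proposition~\ref{prop:HR} there is a basis $1,t,\dots,t^7,w,tw$ with $w\in\cA_3$ and $t^2w=0$, and $w^2$ is a negative multiple of $t^6$. Rescale $w$ so that $w^2=-t^6$. The algebra $\RR[t,w]/(t^2w,w^2+t^6)$ is spanned by the same ten monomials.
\end{proof}

\subsection{The group \texorpdfstring{$\Spin(9)$}{Spin(9)}}

Here $H=\Spin(7)$, and $W=\RR^7\oplus\RR^8$ is the sum of the vector and the spin representation \cite{KW}. Accordingly $\cA$ is bigraded and $t=x+y$. The dimensions of the spaces of invariant forms were computed by Bernig and Voide \cite{BV}. Using the action of $SL(2)$ on each of the two factors, we obtain a decomposition of $\cA$ into lines.

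\begin{proposition}\label{prop:spin9}
For each triple $(r,i,j)$ in the table below there is, up to sign, exactly one unit vector $f\in\cA$ of bidegree $(i,j)$ which satisfies $x^{8-2i}f=y^{9-2j}f=0$ and has $SL(2)$-type $\Sym^{2r}\CC^2$ in each factor. The elements $x^ky^lf$ with $0\le k\le7-2i$ and $0\le l\le8-2j$ form a basis of $\cA$. For every $a\in\cA$,
\begin{equation}\label{eq:spin9}
A(\Phi_a)=\sum_f\frac{(-1)^{i+j}}{(7-2i)!\,(8-2j)!}\sum_{k=0}^{7-2i}\sum_{l=0}^{8-2j}\Phi_{ax^ky^lf}\otimes\Phi_{x^{7-2i-k}y^{8-2j-l}f}.
\end{equation}
\end{proposition}

\begin{center}\small
\begin{tabular}{c|l|l|l}
$r$&$\RR^7$: $i=r,\dots,3$&$\RR^8$: $j=r,\dots,4$&$(i,j)$\\\hline
0&000, 200, 220, 222&0000, 1111, 2200, 3111, 4000+2222&(0,0), (1,2), (2,2), (0,4), (1,4), (3,4)\\
1&110, 211, 221&1100, 2110, 3100+2211, 3111&(1,1), (1,2), (2,2), (1,3), (2,3), (3,3), (2,4)\\
2&111, 210&2000+1111, 2110, 2200&(2,2), (2,3), (3,3), (3,4)\\
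3&100&1100, 1111&(3,3)
\end{tabular}
\end{center}

\begin{proof}
The Lefschetz decompositions of $\Lambda(\RR^7\otimes\CC^2)$ and $\Lambda(\RR^8\otimes\CC^2)$ commute with $H\times SL(2)$. To find the basis, it therefore suffices to find the invariants in the tensor product of the primitive parts. Only even exterior degrees $2i$ and $2j$ contribute, because of the centers of $\Spin(7)$ and $SL(2)$.

By skew Howe duality \cite{H2}, the primitive part of $\Lambda^{2i}(\RR^k\otimes\CC^2)$ for $2i\le k$ is
$$\bigoplus_{r=0}^i\,[i+r,i-r]\otimes\Sym^{2r}\CC^2.$$
Here $[b,c]$ is the irreducible $O(k)$-module whose diagram has two columns, of lengths $b$ and $c$. Under $SO(k)$ we have $[b,c]\cong[k-b,c]$, and $[b,c]$ splits into two irreducible modules if $2b=k$. For $k=7$ this gives the highest weights in the second column of the table.

For $k=8$ we apply the triality automorphism
$$\mu\mapsto\tfrac12(\mu_1+\mu_2+\mu_3+\mu_4,\ \mu_1+\mu_2-\mu_3-\mu_4,\ \mu_1-\mu_2+\mu_3-\mu_4,\ \mu_1-\mu_2-\mu_3+\mu_4),$$
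after which $H$ is the standard subgroup $\Spin(7)\subset\Spin(8)$. This gives the third column, where the sign of the last entry is omitted. By the branching rule \cite[\S8.1]{GW}, the $\Spin(7)$-module $\nu$ occurs in $\mu$ if and only if
$$\mu_1\ge\nu_1\ge\mu_2\ge\nu_2\ge\mu_3\ge\nu_3\ge|\mu_4|,$$
and then it occurs once. All modules involved are self-dual, so the invariants correspond to such pairs with the same $r$. These are listed in the last column.

Suppose that $\int x^ky^lf\cdot x^{k'}y^{l'}f'\ne0$. Then $k+k'=7-i-i'$, so $i=i'$, since otherwise $x^{k+k'}$ annihilates $f$ or $f'$. Likewise $j=j'$. Both $f$ and $f'$ are then annihilated by $t^{16-2i-2j}$, and \eqref{eq:HR} gives
$$\int ff'x^{7-2i}y^{8-2j}=(-1)^{i+j}(7-2i)!\,(8-2j)!\,\langle f,f'\rangle.$$
Vectors with different $r$ are orthogonal. Now \eqref{eq:spin9} follows from \eqref{eq:ftaig}.
\end{proof}

The table has $18$ triples, and summing $(8-2i)(9-2j)$ along its rows gives $138+132+40+6=316$. This completes the proof of Theorem~A.

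\section{Explicit local kinematic formulas}\label{sec:explicit}

\begin{example}
By \eqref{eq:un}, $\Area^{U(n)*}$ is the real cohomology ring of $\CC P^1\times\operatorname{Gr}_2(\CC^{n+1})$. In the Schubert basis all non-zero kinematic coefficients equal one. Indeed, for $n>\mu_1\ge\mu_2\ge0$ we have $|s_\mu(M)|^2=(\mu_1+1)!\,\mu_2!$ in $\cQ$, see \cite[\S XI.4]{FK}. By Lemma~\ref{lem:gram}, the basis dual to $s_\mu,vs_\mu$ is
$$\Theta_\mu=\frac{[s_\mu(M)]}{b_\mu},\qquad\Theta'_\mu=\frac{[vs_\mu(M)]}{b_\mu},\qquad b_\mu=\frac{(\mu_1+1)!\,\mu_2!\,(n-1)!\,n!}{(n-1-\mu_1)!\,(n-\mu_2)!}.$$
The Clebsch--Gordan rule gives
$$A(\Theta_\lambda)=\sum\Theta_\mu\otimes\Theta_\nu,\qquad A(\Theta'_\lambda)=\sum\big(\Theta'_\mu\otimes\Theta_\nu+\Theta_\mu\otimes\Theta'_\nu\big).$$
The sums run over all $\mu,\nu$ with $|\mu|+|\nu|=|\lambda|$ for which $\lambda_1-\lambda_2$, $\mu_1-\mu_2$ and $\nu_1-\nu_2$ satisfy the triangle inequalities.
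\end{example}

\begin{example}
Let $G=U(n)$, $n\ge3$, and $p=1$, and give the even row of $Z$ the index $0$. Put
$$q=Z_{00},\qquad y=Z_{12}-Z_{21},\qquad\beta=Z_{10}Z_{02}-Z_{20}Z_{01}.$$
Let $\xi'$ be the component of $\xi$ in $\CC^{n-1}$, let $X'$ be the restriction of $X$ to this subspace, and let $J$ be the complex structure. The densities of $[q]$, $[y]$ and $[\beta]$ are $\frac12|\xi'|^2$, $\tr X'$ and $\frac12\big(X(\xi',\xi')+X(J\xi',J\xi')\big)$.

We have $qy+\beta\in\cP_{(2)}$ and $qy-\beta\in\cP_{(1,1)}$. The relevant constants are $c_{(1)}=n-1$, $c_{(2)}=(n-1)n$ and $c_{(1,1)}=(n-1)(n-2)$. The odd generators have bracket zero. Subtracting the two instances of Theorem~B(iii), we obtain for the rank two area measure $[\beta]$ the formula
$$A[\beta]=[\beta]\otimes[1]+[1]\otimes[\beta]+\frac1{n-1}\big([q]\otimes[y]+[y]\otimes[q]\big).$$
\end{example}

\begin{example}
For $\Spin(7)$ let $\Theta_0,\dots,\Theta_7,\Xi_3,\Xi_4$ be the basis dual to $1,\dots,t^7,w,tw$, so that $\Theta_k=S_k/(k!\,\sigma)$. By Theorem~A(iv), the complete list of kinematic formulas is
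\begin{align*}
A(\Theta_k)&=\sum_{i+j=k}\Theta_i\otimes\Theta_j-\delta_{k6}\,\Xi_3\otimes\Xi_3-\delta_{k7}\,(\Xi_3\otimes\Xi_4+\Xi_4\otimes\Xi_3),\\
A(\Xi_3)&=\Xi_3\otimes\Theta_0+\Theta_0\otimes\Xi_3,\\
A(\Xi_4)&=\Xi_4\otimes\Theta_0+\Xi_3\otimes\Theta_1+\Theta_1\otimes\Xi_3+\Theta_0\otimes\Xi_4.
\end{align*}
\end{example}

\end{document}
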